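\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\w}{\omega}
\newcommand{\nR}{\#_{\R}}
\newcommand{\nC}{\#_{\C}}
\newcommand{\sch}{\mathsf{s}}
\newcommand{\kk}{\mathsf{K}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{The square root law in real Schubert calculus}
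\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study how many solutions of a typical real Schubert problem are real. Consider the $k$-planes in $\R^{k+m}$ that satisfy Schubert conditions of bounded codimension with respect to independent uniform flags. We prove that, as $k,m\to\infty$ and with probability tending to one, their number is the square root of the number of complex solutions times an explicit product over hooks, up to a factor $e^{o(km)}$. Earlier asymptotic results concerned the mean, for hypersurface conditions.

The starting point is an exact formula of Kac-Rice type, valid for all Schubert problems, which rests on a hook formula for the volume of real Schubert varieties. To pass from the mean to the typical value we impose the conditions one at a time.
\end{abstract}
\maketitle
\tableofcontents

\subsection{Overview}
Stecconi's Kac-Rice formula for transverse intersections \cite{St} writes the expected number of solutions of a random geometric problem as an integral. Two questions then remain: how large is this integral, and does it describe a typical instance of the problem? The model answer comes from polynomial systems. The expected number of real solutions of a Kostlan system is the square root of the B\'ezout number \cite{SS}, and for many equations of a fixed degree at least two the number concentrates around its mean \cite{Ws}. B\"urgisser and Lerario \cite{BL} began the search for such a \emph{square root law} in Schubert calculus.

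The classical example asks for the $k$-dimensional subspaces of $\R^{k+m}$ that meet $km$ given subspaces of dimension $m$ nontrivially. The number $\nC$ of complex solutions is the degree of the Grassmannian. We show that for random data, with probability tending to one as $k,m\to\infty$, the number of real solutions is
\begin{equation}\label{eq:first}
\nR=\sqrt{\nC}\,\left(\frac\pi2\right)^{km/2}e^{o(km)}.
\end{equation}
Here $\log\nC\sim km\log\min(k,m)$, so the square root is the dominant factor. Our main result, Theorem \ref{thm:main}, is the corresponding statement for all Schubert problems whose conditions $\la^1,\dots,\la^s$ have bounded codimension:
\begin{equation}\label{eq:mainformula}
\nR=\sqrt{\nC}\ \prod_{i=1}^s\Theta(\la^i)\ e^{o(km)},
\qquad
\Theta(\la)=\prod_{h}\sqrt{\frac h2}\,\frac{\Gamma(\frac h2)}{\Gamma(\frac{h+1}2)},
\end{equation}
where $h$ runs over the hook lengths of the Young diagram $\la$.

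The closest earlier results are those of \cite{BL}, refined in \cite{LM}. They concern the mean in the classical example: for fixed $k$ and $m\to\infty$ one has $\E\nR=\nC^{\,\e_k/2+o(1)}$, with $\e_k\to1$ as $k\to\infty$. A general framework for expected intersection numbers, based on zonoids, is developed in \cite{BBLM}. A logarithmic square root law for the mean number of lines on a hypersurface is proved in \cite{BLLP}. On the deterministic side, all solutions are real for suitable flags \cite{So,Va}, and signed counts give lower bounds for particular problems, see for instance \cite{FM}. To our knowledge, the typical value of $\nR$ was not known, nor was it known in general that a real solution exists with probability tending to one.

On the way we compute the volume of every real Schubert variety (Theorem \ref{thm:volume}), and we express $\E\nR$ and $\nC$, for every Schubert problem, as moments of one Gaussian determinant (Theorem \ref{thm:formula}).

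\begin{remark}[A comment on the proof]
A second moment estimate with an error $e^{o(km)}$ would only prove \eqref{eq:mainformula} with probability $e^{-o(km)}$. Instead, we use two point estimates to show that the approximate solutions of the first $i$ conditions are spread over the Grassmannian. A fresh condition then acts almost independently on most pairs of them, and so it changes their total weight by a nearly deterministic factor. Adding one constraint at a time is a familiar strategy for the perceptron \cite{Ta,PX}, and the use of energies to control random intersections goes back to Mattila \cite{Ma}. The difficulty here is that there are as many equations as unknowns, so that the relevant energy is critical.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:intro} sets up the problem. The results are stated in Section \ref{sec:main} and illustrated in Section \ref{sec:ex}. We prove the exact formulas in Section \ref{sec:gen}, the asymptotics of the mean in Section \ref{sec:mean} and the main theorem in Section \ref{sec:proof}. Two appendices state the facts on Gaussian polynomials and the integral formulas that we quote.

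\section{Introduction}\label{sec:intro}
\subsection{Notations}
\begin{enumerate}[$\bullet$]
\item The field $\K$ is $\R$ or $\C$, and $\beta=\dim_\R\K$. A standard Gaussian $\xi\in\K$ has $\E|\xi|^2=1$. Its density at the origin is $\gamma=(2\pi)^{-1/2}$ or $\gamma=\pi^{-1}$, respectively.
\item We set $[j]=\E|x|^\beta$, for $x$ a standard Gaussian vector in $\K^j$. Thus $[j]_\C=j$ and $[j]_\R=\sqrt2\,\Gamma(\frac{j+1}2)/\Gamma(\frac j2)\in[\sqrt{j-1/2},\sqrt j\,]$. Moreover $\E|x|^{\beta l}=[j][j+1]\cdots[j+l-1]$.
\item $G=G_{k,m}$ is the Grassmannian of $k$-planes in $\K^n$, where $n=k+m$. Its dimension is $N=km$, and $T_VG=\Hom(V,V^\perp)$ carries the Hilbert-Schmidt norm. We write $x\otimes y$ for the rank one map given by $x\in V$ and $y\in V^\perp$.
\item A diagram $\la\subset k\times m$ has rows $\la_a$, columns $\la'_b$ and $|\la|$ boxes $(a,b)$, with hook lengths $h=\la_a+\la_b'-a-b+1$. We put $H_\K(\la)=\prod_h[h]$, so that $\Theta(\la)=\sqrt{H_\C(\la)}/H_\R(\la)\ge1$. The Schur function of $\la$ is $\sch_\la$.
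\item $\|\cdot\|_Q$ is the $L^Q$ norm of a random variable.
\end{enumerate}
Since $\vol(S^{\beta(j+1)-1})=\vol(S^{\beta j-1})/(\gamma[j])$, the usual expression of $\vol(G)$ through volumes of spheres reads
\begin{equation}\label{eq:volG}
\vol(G_{k,m})=\gamma^{-N}/H_\K(k\times m).
\end{equation}

\subsection{Random Schubert problems}
Let $F$ be a complete flag in $\K^n$. The Schubert cell $\Omega_\la(F)\subset G$ consists of the $V$ for which $j\mapsto\dim(V\cap F_j)$ jumps exactly at the indices $m+a-\la_a$, $a=1,\dots,k$. It has codimension $|\la|$. At each of its points there are orthonormal bases $(x_a)$ of $V$ and $(y_b)$ of $V^\perp$, adapted to the flags induced by $F$, for which the normal space is
\begin{equation}\label{eq:normal}
\mathrm{span}\{x_a\otimes y_b\colon(a,b)\in\la\}.
\end{equation}

\begin{defi}
A \emph{Schubert problem} is a list of nonempty diagrams $\la^1,\dots,\la^s\subset k\times m$ with $\sum_i|\la^i|=N$. We denote by $\#_\K$ the cardinality of $\bigcap_i\Omega_{\la^i}(F^i)$, where $F^1,\dots,F^s$ are independent uniform flags in $\K^n$.
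\end{defi}

By Kleiman's theorem \cite{Kl}, almost surely the intersection is transverse and does not change if the cells are replaced by their closures. The number $\nC$ is almost surely the coefficient of $\sch_{k\times m}$ in $\prod_i\sch_{\la^i}$, see \cite{Fu}. In particular $\nR\le\nC\le N!$. The map $V\mapsto V^\perp$ exchanges $k$ with $m$ and transposes the diagrams, so in asymptotic statements we assume $k\le m$.

Given independent standard Gaussian vectors $x_a\in\K^k$ and $y_b\in\K^m$, let
\[
\w_\la=\bigwedge_{(a,b)\in\la}x_a\otimes y_b\ \in\ \Lambda^{|\la|}(\K^k\otimes\K^m).
\]
As $\la$ is a Young diagram, $\w_\la$ is unchanged if the vectors are replaced by their Gram-Schmidt orthogonalizations $x_a^\perp,y_b^\perp$. Hence $|\w_\la|=\prod_a|x_a^\perp|^{\la_a}\prod_b|y_b^\perp|^{\la'_b}$. This norm is independent of $\w_\la/|\w_\la|$, which represents the space \eqref{eq:normal} for uniform orthonormal bases, and
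\begin{equation}\label{eq:norm}
\E|\w_\la|^\beta=\prod_{(a,b)\in\la}[k+b-a]\,[m+a-b].
\end{equation}

\begin{defi}
The \emph{determinant} of a Schubert problem is $\Delta_\K=\w_{\la^1}\wedge\dots\wedge\w_{\la^s}\in\Lambda^N(\K^k\otimes\K^m)\cong\K$, where the factors are independent.
\end{defi}

\section{The main results}\label{sec:main}
\subsection{Exact formulas}
\begin{thm}[Hook formula for the volume]\label{thm:volume}
For every $\la\subset k\times m$,
\[
\frac{\vol(\Omega_\la)}{\vol(G)}=\gamma^{|\la|}\prod_{(a,b)\in\la}\frac{[k+b-a]\,[m+a-b]}{[h(a,b)]}.
\]
\end{thm}
Over $\C$ this is the classical formula for the degree of a Schubert variety. Over $\R$ it is reminiscent of the Gindikin-Karpelevich formula, and the case of one box is in \cite{BL}.

\begin{thm}[Kac-Rice formula for Schubert problems]\label{thm:formula}
For every Schubert problem,
\[
\E\nR=\frac{\E|\Delta_\R|}{H_\R(k\times m)\prod_iH_\R(\la^i)},
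\qquad
\nC=\frac{\E|\Delta_\C|^2}{H_\C(k\times m)\prod_iH_\C(\la^i)}.
\]
\end{thm}
The second identity is a quantitative form of the known criterion that $\nC\ne0$ exactly when the determinant is not identically zero, see \cite{Be}. Together, the two identities give
\begin{equation}\label{eq:ratio}
\E\nR=\sqrt{\nC}\cdot\frac{\|\Delta_\R\|_1}{\|\Delta_\C\|_2}\cdot\Theta(k\times m)\prod_i\Theta(\la^i)
\qquad\text{if }\nC\neq0.
\end{equation}

\begin{cor}\label{cor:lower}
Every Schubert problem satisfies $\E\nR\ge e^{-2N}\sqrt{\nC}$.
\end{cor}

\subsection{The square root law}
\begin{thm}[The mean]\label{thm:mean}
There are absolute constants $C$ and $k_0$ such that the following holds. Let $m\ge k\ge k_0$ and consider a Schubert problem with $A=\max_i|\la^i|\le k^{1/22}$. Then $\nC>0$ and
\begin{gather}
\Big|\log\E\nR-\frac12\log\nC-\sum_i\log\Theta(\la^i)\Big|\le\frac{CA^2N}{\sqrt k},\label{eq:mean}\\
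\Big|\log\nC-\log\frac{N!}{H_\C(k\times m)\prod_iH_\C(\la^i)}\Big|\le\frac{CA^2N}{\sqrt k}.\label{eq:complex}
\end{gather}
\end{thm}

\begin{thm}[Main Theorem]\label{thm:main}
For all $A,B\ge1$ and $\e>0$ there is $k_0$ such that, for all $m\ge k\ge k_0$ and every Schubert problem with $\max_i|\la^i|\le A$,
\[
\P\left\{\Big|\log\nR-\frac12\log\nC-\sum_i\log\Theta(\la^i)\Big|\le\e N\right\}\ge1-N^{-B}.
\]
\end{thm}
No relation between the growth rates of $k$ and $m$ is required. By the Borel-Cantelli lemma, \eqref{eq:mainformula} holds almost surely along any sequence of such problems on distinct Grassmannians with $k\to\infty$.

\begin{remark}[Limits of the statements]
The hypothesis $k\to\infty$ is needed. For $k=2$ and hypersurface conditions, $\E\nR=(\pi/2)^{N+o(N)}$ by \cite{BL}, whereas the right hand side of \eqref{eq:first} is $\pi^{N/2+o(N)}$. For conditions whose codimension is comparable to $N$, we prove only Theorem \ref{thm:formula} and Corollary \ref{cor:lower}. We do not claim that $\nR/\E\nR\to1$.
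\end{remark}

\section{Examples}\label{sec:ex}
\subsection{Hypersurface conditions}
A single box has $\Theta=\sqrt{\pi/2}$, which gives \eqref{eq:first}. For $k=m$, Stirling's formula applied to $\nC=N!/H_\C(k\times k)$ gives $\nC^{1/N}\sim k\sqrt e/4$. Therefore, almost surely as $k\to\infty$,
\[
\nR=\left(\frac{\pi\sqrt e}{8}\,k\,(1+o(1))\right)^{k^2/2}.
\]

\subsection{Higher codimension}
Meeting a subspace of dimension $m-1$ is the condition $\la=(2)$, for which $\Theta=\sqrt2$. With $N/2$ such conditions we get $\nR=2^{N/4+o(N)}\sqrt{\nC}$. Meeting a subspace of dimension $m$ along a plane is the condition $\la=(2,2)$, for which $\Theta=\sqrt3$. With $N/4$ such conditions we get $\nR=3^{N/8+o(N)}\sqrt{\nC}$.

\section{General formula}\label{sec:gen}
\subsection{Slicing}
A condition with at most $r$ rows involves $V$ only through its intersection with a subspace of dimension $m+r$. We use this reduction both here and in Section \ref{sec:proof}.

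\begin{lemma}\label{lem:slice}
Let $1\le r\le k$ and let $L\subset\K^n$ have dimension $m+r$. For $V\in G$ transverse to $L$, put $U=\Phi(V)=V\cap L$ and let $T\colon L\ominus U\to V^\perp$ be the orthogonal projection.
\begin{enumerate}[(i)]
\item The adjoint of $d_V\Phi$ maps $x\otimes y$ to $x\otimes(T^{-1})^*y$.
\item Let $V$ or $L$ be uniform, let $(y_b)$ be a uniform orthonormal basis of $L\ominus U$, and let $\rho_b$ be the Gram-Schmidt lengths of the vectors $(T^{-1})^*y_b$. Then the $\rho_b$ are independent and, for $0\le j\le r$,
\[
\E\rho_b^{\beta j}=\prod_{a=1}^j\frac{[k+b-a]}{[r+b-a]},\qquad
\E\rho_b^{-\beta j}=\prod_{a=0}^{j-1}\frac{[r+b+a]}{[k+b+a]}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $V$ moves with velocity $\xi\in\Hom(V,V^\perp)$, then the velocity $\dot U\in\Hom(U,L\ominus U)$ satisfies $T\dot U=\xi|_U$. This proves (i).

Part (ii) is trivial if $r=k$. Otherwise write $L=\ker\Lambda$, where $\Lambda=(\Lambda_0,\Lambda_1)\colon V\oplus V^\perp\to\K^{k-r}$ is standard Gaussian, and put $S_0=\Lambda_0\Lambda_0^*$. Then $T^{-1}z=(-\Lambda_0^*S_0^{-1}\Lambda_1z,z)$, so that
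\[
(T^{-1})^*T^{-1}=I+\Lambda_1^*S_0^{-1}\Lambda_1 .
\]
This matrix has the same spectrum as the Gram matrix of the $(T^{-1})^*y_b$. Both have laws invariant under conjugation by isometries, hence they have the same law. Its leading minor of order $b$ is $\det S_b/\det S_0$, where $S_b=S_{b-1}+v_bv_b^*$ and $v_b$ is the $b$-th column of $\Lambda_1$. So we may take
\[
\rho_b^{-2}=\det S_{b-1}/\det S_b=1-|S_b^{-1/2}v_b|^2 .
\]
The rows of $S_b^{-1/2}(\Lambda_0,v_1,\dots,v_b)$ form a uniform orthonormal $(k-r)$-frame in $\K^{k+b}$, independent of $S_b,v_{b+1},\dots,v_m$. Hence the $\rho_b^{-2}$ are independent Beta variables with parameters $\beta(r+b)/2$ and $\beta(k-r)/2$, and these have the stated moments.
\end{proof}

\subsection{Proof of Theorems \ref{thm:volume} and \ref{thm:formula} and of Corollary \ref{cor:lower}}
\begin{proof}[Proof of Theorem \ref{thm:volume}]
Call $v_\la(k,m)$ the left hand side. We argue by induction on the number of columns, the empty diagram being trivial. Let $r=\la_1'$ and $L=F_{m+r}$. Then $\Omega_\la$ is the preimage under $\Phi$ of the cell with the same diagram in the Grassmannian $G_{r,m}$ of $L$. By Lemma \ref{lem:slice}(i) and \eqref{eq:normal}, the real Jacobian of $(d\Phi)^*$ on the normal space of that cell is $\prod_b\rho_b^{\beta\la_b'}$. The map $\Phi$ is equivariant under the isometries of $L$, so the coarea formula gives
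\[
v_\la(k,m)=v_\la(r,m)\ \E\prod_b\rho_b^{\beta\la_b'}=v_\la(r,m)\prod_{(a,b)\in\la}\frac{[k+b-a]}{[r+b-a]}.
\]
Let $\bar\la$ be $\la$ without its first column. The cell of $\la$ in $G_{r,m}$ is the cell of $\bar\la$ in the Grassmannian $G_{r,m-1}$ of $F_{m+r-1}$. By \eqref{eq:volG},
\[
v_\la(r,m)=v_{\bar\la}(r,m-1)\ \gamma^r\prod_{a=1}^r[m+a-1].
\]
Finally, $\prod_{\la}[r+b-a]\big/\prod_{\bar\la}[r+b-a]=\prod_{a\le r}[r+\la_a-a]$, and the numbers $r+\la_a-a$ are the hook lengths of the first column. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By the Poincar\'e formula \eqref{eq:poincare} and by \eqref{eq:normal},
\[
\E\#_\K=\vol(G)\prod_iv_{\la^i}(k,m)\cdot\frac{\E|\Delta_\K|^\beta}{\prod_i\E|\w_{\la^i}|^\beta}.
\]
Theorem \ref{thm:volume} and \eqref{eq:norm} say that $v_\la(k,m)=\gamma^{|\la|}\E|\w_\la|^\beta/H_\K(\la)$. We conclude with \eqref{eq:volG}.
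\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lower}]
The determinants $\Delta_\R$ and $\Delta_\C$ are values of the same real homogeneous polynomial of degree $2N$. By (P1) and (P3) of Appendix \ref{app:poly}, $\|\Delta_\R\|_1\ge e^{-2N}\|\Delta_\C\|_2$. Now use \eqref{eq:ratio} and $\Theta\ge1$.
\end{proof}

\section{The mean: Proof of Theorem \ref{thm:mean}}\label{sec:mean}
In this section all constants are absolute, and $k,m,A$ are as in Theorem \ref{thm:mean}. A rectangle has at most $h$ hooks of length $h$, and all of them are shorter than $n$. So $\log\Theta(k\times m)\le Cn\le 2CN/k$. By Theorem \ref{thm:formula}, \eqref{eq:ratio} and Jensen's inequality, it is enough to prove the following.

\begin{prop}\label{prop:det}
Over both fields,
\[
\log N!-CA^2N/\sqrt k\le\E\log|\Delta_\K|^2\le\log\E|\Delta_\K|^2\le\log N!+CA^2N/\sqrt k .
\]
\end{prop}

We expose the factors of $\Delta_\K$ one at a time. For a subspace $E\subset\K^k\otimes\K^m$, let $|\w|_E$ be the norm of the orthogonal projection of a multivector $\w$ onto the exterior algebra of $E$.

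\begin{lemma}\label{lem:step}
Let $\dim E=d\geq 1$ and $l=|\la|$. Then $\log\E|\w_\la|_E^2\le l\log d+Cl^3\sqrt{m/d}$. If $l=1$, then $\E|\w_\la|^2_E=d$. If $d\ge64\,l^2m$, then $\E\log|\w_\la|_E^2\ge l\log d-Cl^2\sqrt{m/d}$.
\end{lemma}
\begin{proof}
Let $P$ be the projection onto $E$. Then $|\w_\la|_E^2=d^l\det M$, where the $l\times l$ matrix $M$ has entries $d^{-1}\langle P(x_a\otimes y_b),x_{a'}\otimes y_{b'}\rangle$. Clearly $\E M=I$. Split each of $x_ax_{a'}^*$ and $y_by_{b'}^*$ into its mean and a centered part, whose covariance operator has norm at most $2$. The two partial traces of $P$ are positive semidefinite, with trace $d$ and operator norm at most $m$. Hence each entry of $dM$ has variance at most
\[
4\|P\|_{HS}^2+2\|\mathrm{tr}_1P\|_{HS}^2+2\|\mathrm{tr}_2P\|_{HS}^2\le8md .
\]
By the inequalities of Hadamard and H\"older and by (P1), $\E\det M\le(1+l^2\sqrt{8m/d})^l$. This proves the first two claims.

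For the third, let $R=\|M-I\|_{HS}$, so that $\E R^2\le8l^2m/d$ and $\P\{R>1/2\}\le32\,l^2m/d\le1/2$. If $R\le1/2$, then $|\log\det M|\le2\sqrt l\,R$. Since $\det M$ is a polynomial of degree $4l$, (P2) now gives $\|\log\det M\|_2\le Cl$. Thus
\[
\E|\log\det M|\le2\sqrt l\,\E R+Cl\,\P\{R>1/2\}^{1/2}\le Cl^2\sqrt{m/d}.\qedhere
\]
\end{proof}

The lemma gives no lower bound for the last factors, unless they are single boxes. We now show that single boxes can be extracted from arbitrary conditions. For symmetric functions, $f\ge g$ means that $f-g$ is a nonnegative combination of Schur functions.

\begin{lemma}\label{lem:convert}
Given $5A^3$ diagrams $\la^i$ with $2\le|\la^i|\le A$, there is a diagram $\hat\nu$ such that $\prod_i\sch_{\la^i}\ge\sch_{\hat\nu}\,\sch_{(1)}$.
\end{lemma}
\begin{proof}
We use two consequences of the Littlewood-Richardson rule \cite{Fu}. First, $\sch_\nu\sch_\la$ contains the row-wise sum of $\nu$ and $\la$, and also the union of their rows. Second, it contains any diagram made of $\nu$ and of $|\la|$ boxes, each of which is addable to $\nu$. Indeed, the corresponding skew Schur function is $\sch_{(1)}^{|\la|}$.

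Set aside $\la^1$ and $\la^2$. From at most $3A^3$ of the other diagrams, form $2A$ row-wise sums, the $j$-th of which has its first row of length in $((j-1)A,jA]$. Let $\nu$ be the union of these sums and of the unused $\la^i$, $i\ge3$. It has at least $2A$ distinct row lengths, hence at least $2A$ addable boxes. Obtain $\hat\nu$ by adding $|\la^1|+|\la^2|-1$ of them.

A box $z$ addable to $\hat\nu$ is adjacent to at most two boxes of $\hat\nu\setminus\nu$. Add to $\nu$ a first set of $|\la^1|$ boxes of $\hat\nu\setminus\nu$ that includes these. The other $|\la^2|-1$ boxes, and $z$, are then all addable. So $\hat\nu\cup\{z\}$ occurs in the product for every such $z$, and Pieri's rule gives the claim.
\end{proof}

\begin{lemma}\label{lem:last}
Let $\w$ be the wedge product of independent $\w_{\la^i}$, with $|\la^i|\le A$ and $\sum_i|\la^i|=d\ge10^4A^{12}m$. For every subspace $E$ of dimension $d$,
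\[
\E\log|\w|_E^2\ge\log d!-Cd\log(2A).
\]
\end{lemma}
\begin{proof}
The conditional expectation of $|\w|_E^2$ given the vectors of the first $i$ factors is a nonnegative polynomial, of degree at most $4|\la^i|$ in the vectors of the $i$-th factor. Applying the second part of (P2) to one factor at a time, we get $\E\log|\w|^2_E\ge\log\E|\w|^2_E-Cd\log(2A)$. By (P3), it remains to bound $\E|\w|_E^2$ from below over $\C$.

We have $|\w|_E=|\langle\w,e\rangle|$, where $e$ is a unit $d$-vector of $E$. Under $U(k)\times U(m)$, the space $\Lambda^d(\C^k\otimes\C^m)$ is the sum of pairwise inequivalent irreducible modules, one for each $\nu\subset k\times m$ with $|\nu|=d$. The module of $\nu$ contains the $d$-vector of the coordinate subspace of shape $\nu$, see \cite{Hw}. By Schur's lemma,
\[
\E|\langle\w,e\rangle|^2=\sum_\nu t_\nu|e_\nu|^2,
\]
where the $e_\nu$ are the components of $e$. To find $t_\nu$, take for $E$ that coordinate subspace. Its orthogonal complement is of the form \eqref{eq:normal} for the complementary diagram $\nu^\vee$. So, by Theorem \ref{thm:formula},
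\[
t_\nu=\frac{\E|\w\wedge\w_{\nu^\vee}|^2}{\E|\w_{\nu^\vee}|^2}=b_\nu\,c_\nu\prod_iH_\C(\la^i),
\]
where $c_\nu$ is the coefficient of $\sch_\nu$ in $\prod_i\sch_{\la^i}$, and $b_\nu>0$ depends only on $\nu,k,m$. In other words, $\E|\w|_E^2/\prod_iH_\C(\la^i)$ is a nondecreasing function of $\prod_i\sch_{\la^i}$.

Apply Lemma \ref{lem:convert} to as many disjoint groups of diagrams as possible. We obtain a new list of diagrams, each with at most $5A^4$ boxes, of which at least $d/(5A^4)-1\ge64(5A^4)^2m$ are single boxes. Put the single boxes last and let $\w'$ be the corresponding multivector. Lemma \ref{lem:step} then applies to every factor of $\w'$, with $E$ replaced by the orthogonal complement in $E$ of the projections of the earlier factors. It gives $\E|\w'|_E^2\ge e^{-Cd}\,d!$. The hook lengths in the new list are at most $5A^4$, hence $\E|\w|_E^2\ge(5A^4)^{-d}\,\E|\w'|_E^2$.
\end{proof}

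\begin{proof}[Proof of Proposition \ref{prop:det}]
Let $l_i=|\la^i|$ and $d_i=l_i+\dots+l_s$. As long as the partial products do not vanish, the $i$-th factor multiplies their norm by $|\w_{\la^i}|_{E_i}$. Here $E_i$ is the orthogonal complement of the earlier factors, and it has dimension $d_i$. Note that
\[
\sum_il_i\sqrt{m/d_i}\le\sum_{j\le N}\sqrt{m/j}\le2N/\sqrt k,\qquad \prod_id_i^{l_i}\le N!\,(2N)^A .
\]
The upper bound therefore follows from Lemma \ref{lem:step}. For the lower bound, let $i_0$ be the last index with $d=d_{i_0}\ge10^4A^{12}m$, which exists for large $k$. Use Lemma \ref{lem:step} for $i<i_0$, observing that $\prod_{i<i_0}d_i^{l_i}\ge N!/d!$. Use Lemma \ref{lem:last} for the remaining factors. The error in the latter is at most $CA^{13}N/k\le CA^2N/\sqrt k$.
\end{proof}

\begin{cor}\label{cor:conc}
Let $D=|\Delta_\R|/\prod_i|\w_{\la^i}|$. For fixed $A$ and $\e>0$ there is $c>0$ such that $\P\{D\le e^{-2\e N}\E D\}\le e^{-cN}$ for all large $k$.
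\end{cor}
\begin{proof}
In the vectors of each factor, $\Delta_\R$ is a polynomial of degree at most $2A$. By (P2) and Jensen's inequality, the increments $\xi_i$ of the Doob martingale of $\log|\Delta_\R|$ satisfy $\E\{e^{t\xi_i}\mid\text{past}\}\le e^{CA^2t^2}$ for $|t|\le1/(CA)$. Hence $\log|\Delta_\R|\ge\E\log|\Delta_\R|-\e N/2$ outside an event whose probability is exponentially small in $N$. By Proposition \ref{prop:det}, this lower bound exceeds $\log\E|\Delta_\R|-\e N$. To conclude, apply Markov's inequality to $\prod_i|\w_{\la^i}|$ and recall that $\E D=\E|\Delta_\R|/\prod_i\E|\w_{\la^i}|$.
\end{proof}

\section{Proof of the main Theorem}\label{sec:proof}
The upper bound on $\nR$ follows from Theorem \ref{thm:mean} and Markov's inequality. Since $\e$ and $B$ are arbitrary, it remains to prove that
\begin{equation}\label{eq:goal}
\P\{\nR\le e^{-6\e N}\E\nR\}\le N^{-B}.
\end{equation}
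From now on $\K=\R$, the integer $A$ and $\e>0$ are fixed, and $k$ is large. Constants may depend on $A$ and $\e$, but not on $k$, $m$ or the problem. We write $dV$ for the uniform probability measure on $G$.

\subsection{A Gaussian model}
Fix an integer $r\ge2A$, to be chosen in terms of $A$ and $\e$, and let $q=r+A$. For each $i$, independently, let $L_i\subset\R^n$ be a uniform subspace of dimension $m+r$, and let $g_i\colon L_i\to\R^q$ be a standard Gaussian linear map. The kernels of the first $j$ components of $g_i$, for $0\le j\le q$, are distributed as the members $F^i_{m+r-j}$ of a uniform flag. These members determine the cell $\Omega_{\la^i}(F^i)$. So $\nR$ is a function of $L=(L_i)$ and $g=(g_i)$.

For $V$ transverse to $L_i$, put $U_i(V)=V\cap L_i$ and $X_i(V)=g_i|_{U_i(V)}$. In an orthonormal basis of $U_i(V)$ this is a $q\times r$ matrix, and the $i$-th condition reads $X_i(V)\in\Sigma_{\la^i}$. Here $\Sigma_\la\subset\R^{q\times r}$ is the set of matrices whose first $j$ rows have a kernel of dimension $\#\{a\le r\colon a-\la_a\le r-j\}$, for all $j\le q$. It is the preimage of a Schubert cell of $G_{r,A}$ under the map sending a matrix of rank $r$ to its image. Thus it is a submanifold of codimension $|\la|$, invariant under the right action of $O(r)$, and it does not depend on $k$ or $m$.

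For a Borel set $\mathcal C\subset\Sigma_\la$, let $\Gamma(\mathcal C)$ be the surface integral over $\mathcal C$ of the standard Gaussian density. It is finite because $\Sigma_\la$ is a semialgebraic cone. For each of the finitely many $\la$ with $|\la|\le A$, choose a compact $O(r)$-invariant set $\mathcal C_\la\subset\Sigma_\la$ with $\Gamma(\mathcal C_\la)\ge e^{-\e}\Gamma(\Sigma_\la)$. Let $\sigma_\la$ be the restriction of $\Gamma$ to $\mathcal C_\la$, normalized to have mass one.

We denote by $\Q_V$ the following law of $(L,g)$, and also the corresponding expectation. The pairs $(L_i,g_i)$ are independent and $L_i$ is uniform. Given $L_i$, the matrix $X_i(V)$ has law $\sigma_{\la^i}$, and the restriction of $g_i$ to $L_i\ominus U_i(V)$ is an independent standard Gaussian map.

\begin{lemma}\label{lem:planted}
If $r$ is large enough, there is $c_0\in(0,1]$ such that every measurable function $f(L,g)\in[0,1]$ satisfies
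\[
\E\{f\,\nR\}\ge e^{-4\e N}\,\E\nR\cdot\Big(\int_G\Q_V\{f\}\,dV-e^{-c_0N}\Big).
\]
\end{lemma}
\begin{proof}
Given $L$, the map $X=(X_i)$ is a non-degenerate Gaussian section of the bundle $\bigoplus_i\Hom(U_i,\R^q)$, over an open subset of $G$ of full measure. We use the connection induced by orthogonal projection. The submanifold with fiber $\prod_i\Sigma_{\la^i}$ is invariant under parallel transport. Moreover $\nabla X_i=g_i|_{L_i\ominus U_i}\circ dU_i$ is independent of $X(V)$. Let $J$ be the Jacobian appearing in the Kac-Rice formula \eqref{eq:KR}. We compute its law when $L$ is random and $X(V)$ is prescribed.

The normal space of $\Sigma_\la$ at $X_i(V)$, where $\la=\la^i$, has an orthonormal basis $x_a\otimes z_b$, $(a,b)\in\la$. Here $x_1,\dots,x_a$ span the kernel of the first $r-a+\la_a$ rows, and $z_1,\dots,z_{\la_a}$ span the linear relations among those rows. By Lemma \ref{lem:slice}(i), the adjoint of $\nabla X_i$ sends $x_a\otimes z_b$ to $x_a\otimes(T^{-1})^*g_i^*z_b$. The vectors $g_i^*z_b$ are independent standard Gaussians in $L_i\ominus U_i$. So the images of the basis vectors span a space of the form \eqref{eq:normal}, and their volume is distributed as
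\[
J_i=\prod_b(\chi_{m-b+1}\,\rho_b)^{\la_b'},
\]
with independent factors, where $\chi_j$ is the norm of a standard Gaussian vector in $\R^j$. By invariance under $O(V)\times O(V^\perp)$, that space is uniformly rotated and independent of $J_i$. Hence $J$ has the law of a product $J_1\cdots J_s\,D$ of independent variables, with $D$ as in Corollary \ref{cor:conc}, whatever the value of $X(V)$ is.

By Lemma \ref{lem:slice}(ii) and $[j+1]/[j]=1+O(1/j)$, we have $\E J_i\cdot\E J_i^{-1}\le1+C_A/r$, with $C_A$ depending only on $A$. Choose $r$ so that this is at most $e^{\e/2}$. Markov's inequality for $\prod_iJ_i^{-1}$ and Corollary \ref{cor:conc} then give
\[
\Q_V\{J<J_0\}\le e^{-c_0N},\qquad J_0:=e^{-3\e N}\E J .
\]
Formula \eqref{eq:KR} with weight $1$ gives $\E\nR=\vol(G)\prod_i\Gamma(\Sigma_{\la^i})\,\E J$. Apply it again with the weight equal to $fJ_0/J$ where $J\ge J_0$ and $X(V)\in\prod_i\mathcal C_{\la^i}$, and equal to $0$ elsewhere. This weight is at most $f$, so
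\[
\E\{f\,\nR\}\ge J_0\,\vol(G)\prod_i\Gamma(\mathcal C_{\la^i})\int_G\Q_V\{f\,1_{J\ge J_0}\}\,dV .
\]
The claim follows, since $s\le N$.
\end{proof}

\subsection{Smoothing}
Let $\tilde g$ be an independent copy of $g$, given $L$, and let $g^\eta=g\cos\eta+\tilde g\sin\eta$.

\begin{lemma}\label{lem:stable}
There is an absolute constant $C_1>1$ such that, for $\eta=\exp(-C_1^N)$, we have $\E|\nR(L,g^\eta)-\nR(L,g)|\le e^{-N}$.
\end{lemma}
\begin{proof}
Fix an affine chart $\R^N\subset G$. By invariance, for each given angle, it almost surely contains all the solutions. Consider the pairs $(t,V)\in\R\times\R^N$ such that $V$ lies in all the closed Schubert varieties defined by $(L,g+t\tilde g)$. They form the zero set of a sum of squares of minors, which has degree at most $4k$. By cylindrical algebraic decomposition \cite[Section 11.1]{BPR}, the $t$-axis splits into at most $(4k)^{C^N}$ points and intervals, on each of which the fibers have constant cardinality.

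The pairs $(g^{j\eta},g^{(j+1)\eta})$, for $0\le j<1/\eta$, all have the same law. Summing over $j$, we find that the two counts in the statement differ with probability at most $\eta\,(4k)^{C^N}$. Both counts are at most $N!$.
\end{proof}

We fix this $\eta$. Let $h_\alpha$ be the orthonormal Hermite polynomials on $\R^{q\times r}$, and let $|\alpha_j|$ be the degree of $h_\alpha$ in the $j$-th column. For $c\in[0,1)^r$ write $c^\alpha=\prod_jc_j^{|\alpha_j|}$ and $w_j=(1-c_j^2)^{1/2}$. For matrices $x,x'$ with columns $x_j,x_j'$, Mehler's formula reads
\begin{equation}\label{eq:mehler}
\sum_\alpha c^\alpha h_\alpha(x)h_\alpha(x')=\prod_{j=1}^rw_j^{-q}\exp\Big(-\frac{|x_j'-c_jx_j|^2}{2w_j^2}+\frac{|x_j'|^2}2\Big).
\end{equation}
Put $\sigma_\la(\alpha)=\int h_\alpha\,d\sigma_\la$ and define
\[
\psi_i(V)=\sum_\alpha(\cos\eta)^{|\alpha|}\sigma_{\la^i}(\alpha)\,h_\alpha(X_i(V)),
\qquad
Z_i=\int_G\psi_1(V)\cdots\psi_i(V)\,dV,
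\]
with $Z_0=1$. The $\psi_i$ are independent positive random functions with mean $1$, and they do not depend on the choice of bases. By \eqref{eq:mehler}, if $(L,g)$ has law $\Q_V$, then the law of $(L,g^\eta)$ has density $\prod_i\psi_i(V)$ with respect to $\P$. Thus $Z_i$ measures the approximate solutions of the first $i$ conditions. The core of the proof is the next statement.

\begin{prop}\label{prop:Z}
For all $\delta>0$ and $B\ge1$, we have $\P\{Z_s<e^{-\delta N}\}\le N^{-B}$ when $k$ is large.
\end{prop}

\subsection{The two point function}
Let $K_i(V,V')=\E\{\psi_i(V)\psi_i(V')\}$. Let $\f_1,\dots,\f_r$ be the principal angles between $U_i(V)$ and $U_i(V')$, and let $\f_-$ be the smallest. Computing in principal bases, we get
\begin{equation}\label{eq:two}
\E\{\psi_i(V)\psi_i(V')\mid L_i\}=\kk(c):=\sum_\alpha\sigma_{\la^i}(\alpha)^2c^\alpha,
\qquad c_j=\cos^2\eta\,\cos\f_j .
\end{equation}
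In particular $K_i\ge1$. Let $\kk_{\ge Q}$ be the part of this sum with $|\alpha|\ge Q$. Since $\sigma_\la$ is even, $\kk=1+\kk_{\ge2}$.

\begin{lemma}\label{lem:kernel}
Let $l=|\la^i|$, $w_-=\min_jw_j$ and $w_+=\max_jw_j$. For all $c\in[0,1)^r$,
\begin{equation}\label{eq:ker1}
\kk(c)\le Cw_-^{-l}(w_-/w_+)^{1/4}.
\end{equation}
Moreover, for $c$ as in \eqref{eq:two} and every integer $Q\ge1$,
\begin{equation}\label{eq:ker2}
\kk_{\ge Q}(c)\le C_Q(\cot\f_-)^Q(1+\cot\f_-)^A .
\end{equation}
\end{lemma}
\begin{proof}
The function $\kk(c)$ is the integral of \eqref{eq:mehler} against $\sigma\otimes\sigma$, where $\sigma=\sigma_{\la^i}$. As $\sigma$ has compact support and $1-c_j\le w_j$, the integrand is at most $C\prod_jw_j^{-q}\exp(-|x_j'-x_j|^2/4w_j^2)$. In terms of the Fourier transform $\hat\sigma$, this gives
\[
\kk(c)\le C\int_{\R^{q\times r}}|\hat\sigma(\xi)|^2\,e^{-w_-^2|\xi|^2/2}\,e^{-w_+^2|\xi v|^2/2}\,d\xi
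\]
for some unit vector $v\in\R^r$. Since $\hat\sigma$ is $O(r)$-invariant, we may average over $v$. The average of the last factor is at most $C(1+w_+|\xi|)^{-1}\le C(w_+|\xi|)^{-1/4}$. Balls of radius $t$ have $\sigma$-measure at most $Ct^{qr-l}$, hence for all $R>0$
\[
\int_{|\xi|\le R}|\hat\sigma|^2\,d\xi\le CR^{qr}\iint e^{-R^2|x-x'|^2/4}\,d\sigma\,d\sigma\le CR^l .
\]
Summing over dyadic values of $R$ proves \eqref{eq:ker1}.

If $\cos\f_-\le1/2$, then $\kk_{\ge Q}(c)\le(2\cos\f_-)^Q\,\kk(\frac12,\dots,\frac12)$. Otherwise $\cot\f_-\ge1/2$, and we use \eqref{eq:ker1} with $1/w_-\le1/\sin\f_-\le1+\cot\f_-$. In both cases \eqref{eq:ker2} follows.
\end{proof}

Next we compare the position of the slices with that of $V$ and $V'$. Let $\theta_1\ge\dots\ge\theta_k$ be the sines of the principal angles between $V$ and $V'$, and put
\[
p=\lceil\sqrt k\,\rceil,\qquad\tau=\theta_p,\qquad\zeta^2=\frac1k\sum_j(1-\theta_j^2)\le1 .
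\]
The next lemma says that slicing makes even nearby planes almost orthogonal.

\begin{lemma}\label{lem:angles}
For every $Q\ge1$ and all large $k$, we have $\|\cot\f_-\|_Q\le k^{-1/5}\zeta/\tau$. Moreover $\E w_+^{-1/2}\le C(\sqrt k/\theta_1)^{1/2}$.
\end{lemma}
\begin{proof}
Write $U=U_i(V)$ and $U'=U_i(V')$. The plane $U$ is uniform in $V$. Let $x$ be a uniform unit vector of $U$, and $v_1\in V$ the principal vector of $\theta_1$. Then $w_+\ge\mathrm{dist}(x,V')\ge\theta_1|\langle x,v_1\rangle|$, which gives the second claim.

For the first we may assume $\tau>0$. Let $\phi$ be the smallest angle between $U$ and $V'$. The projection onto $V'$ of a uniform unit vector of $V$ has $L^Q$ norm at most $C_Q\zeta$, so $\|\cos\phi\|_Q\le C_Q\zeta$. Realize $U$ as the image of a standard Gaussian $k\times r$ matrix $M$, written in the principal basis of $V$, and let $M_p$ consist of its first $p$ rows. Then $\sin\phi\ge\tau\,\sigma_{\min}(M_p)/\|M\|$. Furthermore $\sigma_{\min}(M_p)^{-2}\le\mathrm{tr}(M_p^*M_p)^{-1}$, which is a sum of $r$ variables distributed as $\chi_{p-r+1}^{-2}$. So, for every $Q$ and large $k$,
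\begin{equation}\label{eq:phi}
\|\cot\phi\|_Q\le C_Q\sqrt{k/p}\ \zeta/\tau .
\end{equation}

Now write $L_i=\ker\Lambda$ as in Lemma \ref{lem:slice} and condition on $U$. By the formula for the Wishart density, the law of $\Lambda|_{U^\perp}$ has density proportional to $|\det\Lambda|_{V\ominus U}|^r$ with respect to the standard Gaussian law. The squared $L^2$ norm of this density is
\[
\prod_{j\le k-r}\frac{\E\chi_j^{2r}}{(\E\chi_j^r)^2}\le\prod_{j\le k}(1+C/j)\le k^{C}.
\]
Suppose first that $\Lambda|_{U^\perp}$ is standard Gaussian. Let $P$ be the projection onto $U^\perp$. The space $V'$ is the graph of a linear map $P(V')\to U$, of norm $\cot\phi$ and rank at most $r$. The space $U'$ is the graph of its restriction to $P(V')\cap\ker\Lambda$, which is a uniform $r$-plane in the $k$-dimensional space $P(V')$. The norm of this restriction is $\cot\f_-$. Its $L^Q$ norm is thus at most $C_Qk^{-1/2}\cot\phi$.

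Returning to the true law by the Cauchy-Schwarz inequality, and using \eqref{eq:phi}, we obtain $\|\cot\f_-\|_Q\le C_Q\,k^{C/Q-1/4}\zeta/\tau$. This proves the claim for large $Q$, and therefore for all $Q$.
\end{proof}

Set $u=1$ if $m\le k^3$ and $u=m^{-1/2}$ otherwise, and let $\kappa=k^{-1/10}\sqrt u$. In both cases
\[
Nu\ge\sqrt N,\qquad N^{-1}\le\kappa\le N^{-1/40}.
\]
We call a pair $(V,V')$ \emph{far} if $\tau\ge k^{-1/10}$ and $\zeta^2\le u$, and \emph{close} otherwise. For far pairs, Lemma \ref{lem:angles} gives $\|\cot\f_-\|_Q\le\kappa$.

\begin{lemma}\label{lem:close}
There is $c_1>0$ such that $\displaystyle\iint_{\mathrm{close}}\prod_{i=1}^sK_i\ dV\,dV'\le e^{-c_1Nu}$ for large $k$.
\end{lemma}
\begin{proof}
Fix $V$ and let $V'$ be uniform.

\emph{Pairs with $\tau\ge k^{-1/10}$ and $\zeta^2>u$.} These exist only if $m>k^3$, and then $u\ge4k/n$. By \eqref{eq:ker2} with $Q=2$ and Lemma \ref{lem:angles}, $\prod_iK_i\le\exp(Ck^{-1/5}N\zeta^2)$. Writing $V'=OV$, the quantity $\sqrt k\,\zeta$ is a $1$-Lipschitz function of $O\in SO(n)$, with mean at most $k/\sqrt n$. Concentration of measure on $SO(n)$ \cite[Chapter 5]{Me} gives $\P\{\zeta^2\ge t\}\le e^{-cNt}$ for $t\ge4k/n$. So these pairs contribute at most $e^{-cNu/2}$.

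\emph{Pairs with $\tau<k^{-1/10}$.} Put $t=\max(\tau,\eta k^{-1/10})$ and $t'=\max(\theta_1,t)$. Since $w_-\ge\max(\sin\f_-,\sin\eta)$, Lemma \ref{lem:angles} gives $\|1/w_-\|_{2A}\le2/(tk^{1/10})$. Use \eqref{eq:ker1}, once dropping the last factor, and once with the Cauchy-Schwarz inequality and the bound on $\E w_+^{-1/2}$. We obtain
\begin{equation}\label{eq:Kclose}
K_i\le C\,(tk^{1/10})^{-|\la^i|}\min(1,kt/t')^{1/4}.
\end{equation}

We claim that, for $0<T\le T'$,
\begin{equation}\label{eq:small}
\P\{\tau\le T,\ \theta_1\le T'\}\le(CT)^N(CT'/T)^{pn}.
\end{equation}
Realize $V'$ as the image of a standard Gaussian $n\times k$ matrix. Its operator norm is independent of $V'$, and is at most $3\sqrt n$ with probability at least $1/2$. When this and the event in \eqref{eq:small} both occur, the $m\times k$ block with values in $V^\perp$ is within $3\sqrt n\,T$, in operator norm, of a matrix of rank at most $p$ and norm at most $3\sqrt n\,T'$. Factor such matrices through $\R^p$ and take nets for the two factors. We find that the block lies in one of $(CT'/T)^{pn}$ fixed balls of radius $6\sqrt n\,T$ for the operator norm. Each is contained in a Euclidean ball of $\R^N$ of radius $C\sqrt N\,T$, whose Gaussian measure is at most $(CT)^N$. This proves \eqref{eq:small}.

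For large $k$ we have $pn\le4N/\sqrt k\le N/(4A)\le s/4$. By \eqref{eq:Kclose} and \eqref{eq:small}, the pairs with $t\in(T/2,T]$ and $t'\in(T'/2,T']$ contribute at most
\[
C^Nk^{-N/10}\,(T'/T)^{pn}\min(1,kT/T')^{s/4}\le C^Nk^{-N/10}\,k^{pn}.
\]
The number of dyadic pairs $(T,T')$ to consider is $O(\log^2(k/\eta))\le C^N$. The total is at most $k^{-N/11}$ for large $k$.
\end{proof}

\subsection{Adding one condition at a time}
\begin{lemma}\label{lem:one}
Let $\mu$ be an absolutely continuous probability measure on $G$ such that $\iint_{\mathrm{close}}K_i\,d\mu\,d\mu\le e^{-c_1Nu/4}$, and let $Y=\int\psi_i\,d\mu$. For every integer $Q\ge2$ and all large $k$, uniformly in $\mu$,
\[
\P\{Y<1/2\}\le C_Q\kappa^Q,\qquad\E\{Y^{-1}1_{Y\ge1/2}\}\le1+C\kappa^2 .
\]
\end{lemma}
\begin{proof}
Note that $e^{-c_1Nu/4}$ is smaller than any fixed power of $\kappa$. Given $L_i$, expand $Y$ in Hermite polynomials of $g_i$ and write $Y=1+Y_{\mathrm{low}}+Y_{\mathrm{high}}$, where $Y_{\mathrm{high}}$ collects the degrees $\ge Q$. By \eqref{eq:ker2} on far pairs and by the hypothesis on close pairs,
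\[
\E Y_{\mathrm{high}}^2=\iint\E\kk_{\ge Q}\,d\mu\,d\mu\le C_Q\kappa^Q .
\]
The same computation with $\kk_{\ge2}=\kk-1$ gives $\E(Y-1)^2\le C\kappa^2$. Since $1/y\le1-(y-1)+2(y-1)^2$ for $y\ge1/2$, and the right hand side is always positive, the second claim follows.

Let $S=\E\{(Y-1)^2\mid L_i\}=\iint\kk_{\ge2}\,d\mu\,d\mu$, and split it as $S_{\mathrm{far}}+S_{\mathrm{close}}$. Minkowski's inequality and \eqref{eq:ker2} give $\|S_{\mathrm{far}}\|_{Q/2}\le C_Q\kappa^2$, while $\E S_{\mathrm{close}}\le\kappa^Q$. Given $L_i$, the variable $Y_{\mathrm{low}}$ is a polynomial of degree less than $Q$ with second moment at most $S$. By (P1) and Markov's inequality,
\[
\P\{|Y_{\mathrm{low}}|>1/4\}\le C_Q\,\E\min(1,S)^{Q/2}\le C_Q\kappa^Q .
\]
Together with the bound on $Y_{\mathrm{high}}$, this proves the first claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
We may assume $\delta\le c_1/8$. Let $\mu_i$ be the probability measure $Z_{i-1}^{-1}\psi_1\cdots\psi_{i-1}\,dV$, and put
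\[
Y_i=\frac{Z_i}{Z_{i-1}}=\int\psi_i\,d\mu_i,\qquad
\mathcal E_i=Z_{i-1}^2\iint_{\mathrm{close}}K_i\,d\mu_i\,d\mu_i .
\]
Both $\mu_i$ and $\mathcal E_i$ depend only on the first $i-1$ conditions. By independence, Lemma \ref{lem:close} and $K_j\ge1$, we have $\E\mathcal E_i\le e^{-c_1Nu}$. Let $\mathcal G_i$ be the event that, for all $j\le i$,
\[
Z_{j-1}\ge e^{-\delta Nu},\qquad\mathcal E_j\le e^{-c_1Nu/2},\qquad Y_j\ge1/2 .
\]
When the first two of these inequalities hold, Lemma \ref{lem:one} applies to $\mu_j$, conditionally on the past. By induction, $\E\{Z_i^{-1}1_{\mathcal G_i}\}\le(1+C\kappa^2)^i\le\exp(Ck^{-1/5}Nu)$. Hence, for large $k$,
\[
\P(\mathcal G_i\cap\{Z_i<e^{-\delta Nu}\})\le e^{-\delta Nu/2}.
\]
Considering the first inequality that fails, we conclude that
\[
\P\{Z_s<e^{-\delta Nu}\}\le N\big(e^{-c_1Nu/2}+C_Q\kappa^Q+e^{-\delta Nu/2}\big).
\]
This is at most $N^{-B}$ if $Q>40(B+1)$ and $k$ is large. As $u\le1$, the proposition follows.
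\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}
Let $\delta=\min(\e,c_0/2)$ and $R=e^{-4\e N}\E\nR$. By \eqref{eq:complex} we have $\nC\ge(k/C)^N$, so \eqref{eq:mean} gives $R\ge1$ for large $k$. Consider the event
\[
\mathcal A=\big\{(L,g)\colon Z_s\ge e^{-\delta N},\ \nR\le\tfrac12e^{-\delta N}R\big\},
\]
and let $f(L,g)$ be the conditional probability, given $(L,g)$, that $(L,g^\eta)\in\mathcal A$. The pair $(g,g^\eta)$ is exchangeable. By Lemma \ref{lem:stable},
\[
\E\{f\,\nR\}=\E\{1_{\mathcal A}(L,g)\,\nR(L,g^\eta)\}\le\tfrac12e^{-\delta N}R\,\P(\mathcal A)+e^{-N}.
\]
On the other hand, $\int_G\Q_V\{f\}\,dV=\E\{Z_s1_{\mathcal A}\}\ge e^{-\delta N}\P(\mathcal A)$. So Lemma \ref{lem:planted} gives
\[
\E\{f\,\nR\}\ge R\big(e^{-\delta N}\P(\mathcal A)-e^{-c_0N}\big).
\]
Comparing the two bounds, we get $\P(\mathcal A)\le4e^{-c_0N/2}$. Together with Proposition \ref{prop:Z}, applied with $B+1$, this proves \eqref{eq:goal}, and with it Theorem \ref{thm:main}.\qed

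\appendix
\section{Gaussian polynomials}\label{app:poly}
Let $f$ be a nonzero real polynomial of degree at most $d\ge1$ in finitely many independent real centered Gaussian variables. The constants below are absolute.
\begin{enumerate}[label=(P\arabic*)]
\item (Hypercontractivity, \cite[Chapter 5]{Ja}.) For $Q\ge2$ we have $\|f\|_Q\le(Q-1)^{d/2}\|f\|_2$. Interpolating $L^2$ between $L^1$ and $L^Q$ and letting $Q\to2$, we get $\|f\|_2\le e^d\|f\|_1$.
\item For $t>0$ we have $\P\big\{\big|\log|f|-\E\log|f|\big|>td\big\}\le Ce^{-ct}$. Moreover $\log\E|f|\le\E\log|f|+Cd\log(2d)$. Both follow by integrating the inequalities of \cite{NSV}: there is $M>0$ such that $\P\{|f|>(Ct)^dM\}\le e^{-t}$ and $\P\{|f|<(Ct)^{-d}M\}\le1/t$ for all $t\ge1$.
\item If $f=\sum_\alpha f_\alpha x^\alpha$ is homogeneous, then its $L^2$ norm in real standard Gaussians is at least its $L^2$ norm in complex standard Gaussians. Indeed, the square of the latter is $\sum_\alpha\alpha!f_\alpha^2$, which is also the squared norm of the top Hermite component of $f$.
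\end{enumerate}

\section{Kac-Rice and Poincar\'e formulas}
Let $X$ be a smooth centered Gaussian section of a Euclidean vector bundle over a Riemannian manifold $M$, and let $\nabla$ be a metric connection. Assume that each $X(p)$ has a density $\rho_{X(p)}$ on the fiber. Let $W$ be a submanifold of the total space, of codimension $\dim M$, which is invariant under parallel transport, and let $W_p$ be its fibers. For every Borel weight $\alpha\ge0$,
\begin{equation}\label{eq:KR}
\E\sum_{X(p)\in W}\alpha(X,p)=\int_M\int_{W_p}\E\big\{\alpha(X,p)\,J\,\big|\,X(p)=x\big\}\,\rho_{X(p)}(x)\,dW_p(x)\,dM(p),
\end{equation}
where $J=|\det(\Pi\circ(\nabla X)_p)|$ and $\Pi$ is the orthogonal projection onto the normal space of $W_p$ in the fiber. This is the weighted formula of \cite[Section 4]{St}, in the Gaussian setting of \cite[Section 3]{St}.

Let $W_1,\dots,W_s\subset G$ be submanifolds whose real codimensions add up to $\dim_\R G$. Let $O_1,\dots,O_s$ be independent uniform linear isometries of $\K^n$. Then
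\begin{equation}\label{eq:poincare}
\E\#\bigcap_iO_iW_i=\vol(G)^{1-s}\int_{W_1\times\dots\times W_s}\E|\nu_1\wedge\dots\wedge\nu_s|,
\end{equation}
where $\nu_i$ is a unit real multivector of the normal space of $W_i$, moved to a base point of $G$ and then rotated by an independent uniform element of the stabilizer. This is the Poincar\'e formula \cite{Ho} for the diagonal of $G^s$ and the product of the $W_i$. See \cite{BL} for this form, and \cite[Section 5]{St} for a derivation of the Poincar\'e formula from the Kac-Rice formula. For complex subspaces, the real determinant in \eqref{eq:poincare} is the squared modulus of the complex one.

\end{document}
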